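\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\kf}{Khovanskii-finite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title[Khovanskii-finite rational curves]{Khovanskii-finite rational curves of arbitrary arithmetic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

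\begin{document}

\begin{abstract}
We give an effective test for the existence of a Khovanskii-finite valuation on a rational curve of any arithmetic genus $g\geq 2$ over a number field of degree at most $\ell$. Apart from a regularity term, the last degree to be tested is the largest $m$ with $\varphi(m)\leq 16\ell$ if $g=2$, and with $\varphi(m)\leq 3\cdot 2^g\ell$ if $g\geq 3$. We show that this number is optimal for every $\ell$ in genus two, and for all large $\ell$ in every other genus. Finally, for fixed $\ell$ and growing $g$, we show that the logarithm of the optimal bound is asymptotic to $\sqrt{2g\log g}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A valuation on the homogeneous coordinate ring of a projective variety $X$ is \emph{\kf{}} if it is homogeneous of full rank and has a finitely generated value semigroup. By a theorem of D.~Anderson \cite{anderson}, such a valuation yields a toric degeneration of $X$. One would therefore like to decide whether a given variety has one.

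Let $X\subset\PP^n$ be a non-degenerate rational curve of degree $d$, parameterized by a space $L$ of binary forms. The relevant valuations $\val_Q$ are indexed by the points $Q=(\alpha:\beta)\in\PP^1$. N.~Ilten and M.~Wrobel proved that $\val_Q$ is \kf{} exactly when $(\beta x-\alpha y)^{dk}\in L^k$ for some $k\geq 1$ \cite[Theorem 3.5]{IW}. To turn this into an algorithm, one must answer the following.

\begin{question}\label{q:1}
For a rational curve defined over a number field of degree at most $\ell$, what is the largest value of $k$ that has to be tested?
\end{question}

Ilten and A.~Mokhtar treated curves of arithmetic genus two, using a classification of their singularities. When $L$ is defined over a number field of degree $\ell$, they showed that it suffices to test
\begin{equation}\label{eq:old}
k\leq\max\left\{2(d-n-1),\ \left((96d^3\ell)^2+2\right)^2\right\},
\end{equation}
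see \cite[Theorem 3.10]{IM}. We know of no later improvement, and of no such bound in higher genus.

\subsection{Approach and Results}
Let $\varphi$ be Euler's function, and set
\[
\Phi(N)=\max\{m : \varphi(m)\leq N\},\qquad
c_g=\begin{cases}16&\text{if } g=2,\\ 3\cdot 2^g&\text{if } g\geq 3.\end{cases}
\]
Classically, $\Phi(N)\sim e^\gamma N\log\log N$, where $\gamma$ is Euler's constant. Our main result, Theorem \ref{thm:main}, says that for \emph{every} arithmetic genus $g\geq 2$ and arbitrary singularities it suffices to test
\begin{equation}\label{eq:new}
k\leq\max\left\{2(d-n-1),\ \Phi(c_g\ell)\right\}.
\end{equation}
For curves of genus two over $\QQ$, the second term of \eqref{eq:old} exceeds $10^{16}$ and grows with $d$, while that of \eqref{eq:new} is $60$.

The second term of \eqref{eq:new} is best possible. By Theorem \ref{thm:sharp}, it is attained for every $\ell$ when $g=2$, and for all sufficiently large $\ell$ when $g\geq 3$. The first term is needed up to a factor of two, already for space curves of genus two, see Remark \ref{rem:regularity}. If instead $\ell$ is fixed and $g$ grows, Theorem \ref{thm:large} shows that the optimal second term is $\exp((1+o(1))\sqrt{2g\log g})$. We do not determine its exact value when $g\geq 3$ and $\ell$ is small.

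To prove these results, we attach to a \kf{} valuation a collection of roots of unity, one for each pair of branches at a singular point. They generate a group $\mu_m$, and $m$ governs the possible values of $k$. We show that $[F(\mu_m):F]\leq c_g$, where $F$ is the field of definition. The difficult case is that of nodal curves, which leads to torsion points on the graph of a M\"obius transformation. We start from the Galois-theoretic method of W.~Ruppert \cite{ruppert} and of F.~Beukers and C.~Smyth \cite{BS}. The proof of \eqref{eq:old} uses Ruppert's result that a Galois orbit of such points has at most four elements, after enlarging $F$ by radicals. Our main new step, Proposition \ref{prop:four}, shows that this bound persists when the Galois action is twisted by translations. No enlargement of $F$ is then required.

In \S\ref{sec:prelim} we fix notation and introduce the number $m$. The bound \eqref{eq:new} is proved in \S\ref{sec:bound}, and curves attaining it are constructed in \S\ref{sec:sharp}. Curves of large genus are the subject of \S\ref{sec:large}.

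\section{Preliminaries}\label{sec:prelim}

\subsection{Rational Curves and Valuations}
We work over an algebraically closed field $\KK$ of characteristic zero, and curves are integral. Throughout, $X\subset\PP^n$ is a non-degenerate rational curve of degree $d$ and arithmetic genus $g\geq2$. Its normalization $\pi:\PP^1\to X$ is given by a subspace $L\subset\KK[x,y]_d$, and its homogeneous coordinate ring is $R(L)=\bigoplus_{k\geq0}L^k$. The \emph{branches} of $P\in X$ are the points of $\pi^{-1}(P)$. If there are $r_P$ of them, then the delta-invariant satisfies $\delta_P\geq r_P-1$, and $\sum\delta_P=g$.

For $Q=(\alpha:\beta)$, put $\lm_Q=\beta x-\alpha y$ and $\val_Q(f)=(k,\operatorname{ord}_Qf)$ for $0\neq f\in L^k$. Up to isomorphism of value semigroups, these are all homogeneous valuations of full rank on $R(L)$, see \cite[\S2.2]{IM}. We call the point $Q$ \emph{\kf{}} if $\val_Q$ is. By \cite[Theorem 3.5]{IW}, this means that $\lm_Q^{dk}\in L^k$ for some $k\geq1$. We write $k(Q)$ for the least such $k$.

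We say that $X$ is \emph{defined over} $F\subset\KK$ if its ideal is. This holds in particular if $L$ is defined over $F$. The normalization is then a genus zero curve over $F$, possibly without rational points, and $G=\operatorname{Aut}(\KK/F)$ acts on its points and rational functions. This action preserves the set of \kf{} points, since $\lm_Q^{dk}\in L^k$ says that some hypersurface of degree $k$ pulls back to the divisor $dkQ$.

We need two classical facts:
\begin{equation}\label{eq:classical}
2g\leq d(d-n),\qquad L^k=H^0(X,\CO_X(k))\quad\text{for }k\geq d-n.
\end{equation}
Castelnuovo's bound implies $g\leq\binom{d-n+1}{2}$, which gives the first, and also $d\geq n+2$. The second is clear for plane curves. For $n\geq3$, a non-degenerate curve of degree $d\geq n+2$ which is not smooth and rational is $(d-n+1)$-regular by \cite[Theorem 3.1]{GLP}, see also \cite{noma}. This gives the second.

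We write $\mu_N$ for the group of $N$-th roots of unity and $\mu_\infty$ for the group of all roots of unity. Recall that the difference of two distinct roots of unity is a unit at the primes above $p$, unless their ratio has $p$-power order. If $\theta$ is a cross-ratio of four numbers whose differences are all units at some prime, then $\theta$ and $\theta-1$ are units there.

\subsection{Periods}
For a singular point $P$, choose $h_P\in L$ not vanishing at the branches of $P$, and put $f_{P,Q}=\lm_Q^d/h_P$. For distinct branches $p,q$ of $P$, set
\[
\zeta_{p,q}(Q)=f_{P,Q}(p)/f_{P,Q}(q).
\]
This is a rational function of $Q$ with divisor $d(p-q)$. It does not depend on $h_P$ or on the choice of coordinates. Hence, if $X$ is defined over $F$,
\begin{equation}\label{eq:equivariant}
\sigma(\zeta_{p,q}(Q))=\zeta_{\sigma p,\sigma q}(\sigma Q)\qquad(\sigma\in G).
\end{equation}
For a smooth point $Q$, these numbers are the usual multiplicative coordinates of $\CO_X(1)(-dQ)$ in Rosenlicht's generalized Jacobian \cite{rosenlicht}.

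If $\lm_Q^{dk}\in L^k$, then $f_{P,Q}^k$ lies in $\CO_{X,P}$, so it takes the same value at all branches of $P$. Thus $Q$ is not a branch of a point with $r_P\geq2$, and $\zeta_{p,q}(Q)^k=1$ for all $p,q$.

\begin{definition}
The \emph{period} of a \kf{} point $Q$ is the order of the group generated by all the $\zeta_{p,q}(Q)$.
\end{definition}

\begin{proposition}\label{prop:period}
Let $Q$ be \kf{} of period $m$. If $\lm_Q^{dk}\in L^k$ then $m\mid k$, and the converse holds for $k\geq d-n$. In particular,
\[
m\leq k(Q)\leq\max\{2(d-n-1),m\}.
\]
If $X$ has only nodes, then every point at which all the $\zeta_{p,q}$ are roots of unity is \kf{}.
\end{proposition}
\begin{proof}
We have just seen the first claim. Let $m\mid k$ and $k\geq d-n$. By \eqref{eq:classical}, we must show that $f_{P,Q}^k\in\CO_{X,P}$ for each singular point $P$. If $Q$ is a branch of $P$, it is the only one. Then $f_{P,Q}^k$ vanishes there to order $dk\geq2g\geq2\delta_P$, so it lies in the conductor.

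Otherwise, after scaling, $f_{P,Q}^k=1+u$ where $u$ vanishes at all branches of $P$. Thus $u$ is nilpotent modulo the conductor. Some power $(1+u)^e=1+v$ lies in $\CO_{X,P}$. Modulo the conductor, the binomial series for $(1+v)^{1/e}$ expresses $1+u$ as a polynomial in $v$. Hence $1+u\in\CO_{X,P}$.

The least multiple of $m$ which is at least $d-n$ is either $m$ or at most $2(d-n-1)$, which gives the inequality. The last claim follows from \eqref{eq:classical}, since the local ring of a node consists of all functions that are regular and take equal values at its two branches.
\end{proof}

\begin{lemma}\label{lem:two}
If $X$ has a singular point $P$ which is not a node, then there are at most two \kf{} points.
\end{lemma}
\begin{proof}
Suppose $r_P\geq3$, and place three branches at $\infty,0,1$. If $Q,Q'$ are \kf{}, then $Q'/Q$ and $(Q'-1)/(Q-1)$ are roots of unity. Given three \kf{} points, embed the field they generate in $\mathbb{C}$. They would lie on both a circle centered at $0$ and a circle centered at $1$, which is impossible.

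Now let $r_P\leq2$, and choose an affine coordinate in which the branches are finite. The logarithmic derivative of $f_{P,Q}$ at a branch $p\neq Q$ is $d/(p-Q)$ plus a constant independent of $Q$. If $\pi$ is not an immersion at $p$, every element of $\CO_{X,P}$ has derivative zero at $p$. This leaves at most one \kf{} point besides $p$.

In the remaining case, $P$ has two smooth branches $p,q$ with a common tangent. There are then $a,b\neq0$ with $af'(p)+bf'(q)=0$ for all $f\in\CO_{X,P}$. Applying this to $f_{P,Q}^k$ prescribes the value of $a/(p-Q)+b/(q-Q)$, which has degree two as a function of $Q$.
\end{proof}

\section{Rational Curves over Number Fields}\label{sec:bound}

The goal of this section is the following answer to Question \ref{q:1}.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^n$ be a non-degenerate rational curve of degree $d$ and arithmetic genus $g\geq2$, defined over a number field $F$ with $[F:\QQ]\leq\ell$.
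\begin{enumerate}
\item The period $m$ of any \kf{} point satisfies $[F(\mu_m):F]\leq c_g$.
\item The valuation $\val_Q$ is \kf{} if and only if $\lm_Q^{dk}\in L^k$ for some
\[
1\leq k\leq\max\{2(d-n-1),\ \Phi(c_g\ell)\}.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
For each $k$, the points with $\lm_Q^{dk}\in L^k$ are the common zeros of finitely many explicit binary forms. The theorem therefore gives an algorithm which lists all \kf{} points of $X$. The hypothesis $g\geq2$ is necessary: on a nodal cubic, $\zeta_{p,q}$ takes every root of unity as a value, so $k(Q)$ is unbounded.
\end{rem}

The proof is given in \S\ref{sec:proof}, after two preparatory subsections.

\subsection{Roots of unity on M\"obius curves}
A \emph{M\"obius curve} is the graph $C=\{w=\gamma(z)\}\subset\PP^1\times\PP^1$ of some $\gamma\in\mathrm{PGL}(2,\KK)$ with $\gamma(0),\gamma(\infty)\notin\{0,\infty\}$. It is determined by any three of its points. No nontrivial translation by an element of $(\KK^*)^2$ preserves $C$, because it would have to fix $(0,\gamma(0))$ and $(\gamma^{-1}(0),0)$.

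Let $T\subset C\cap\mu_\infty^2$ be finite. Its \emph{level} is the least $N$ such that $x/y\in\mu_N^2$ for all $x,y\in T$. After translating $C$, we may always assume that $T\subset\mu_N^2$. For a prime $p\mid N$, the \emph{$p$-classes} of $T$ are the non-empty fibers of the map $T\to\mu_p^2$, $x\mapsto x^{N/p}$. There are at least two of them. The next lemma is a version of the method of \cite{ruppert,BS}.

\begin{lemma}\label{lem:classes}
Let $T$ have level $N$, and let $p$ be a prime.
\begin{enumerate}
\item If $p\nmid N$, then $|T|\leq2p$.
\item If $p\mid N$, and $p$ is odd or $4\mid N$, then at most one $p$-class has more than two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an automorphism $\phi$ of $\KK$ which raises $\mu_N$ to the $p$-th power. Every $(z,w)\in T$ satisfies $\gamma(z)^p=\gamma^\phi(z^p)$. Both sides have degree $p$, and they differ since only the left has a multiple zero. So there are at most $2p$ solutions.

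(2) By hypothesis there is a unit $a\not\equiv1\pmod N$ with $a\equiv1\pmod{N/p}$. Let $\phi$ raise $\mu_N$ to the $a$-th power. The fibers of $x\mapsto x^{a-1}$ are exactly the $p$-classes. If the class of $x$ has at least three elements, then $C^\phi=x^{a-1}C$. Two such classes would give a nontrivial translation preserving $C$.
\end{proof}

We call a permutation of $T$ \emph{affine} if it has the form $x\mapsto bx^a$ with $a$ prime to $N$. The permutation determines its \emph{multiplier} $a\in(\ZZ/N)^*$.

\begin{proposition}\label{prop:four}
If a group $B$ of affine permutations acts transitively on $T$, then $|T|\leq4$.
\end{proposition}

We will use the following theorem of Conway and Jones \cite{CJ}. If a linear combination of $s$ roots of unity with nonzero rational coefficients vanishes, and no proper subsum does, then the ratios of these roots generate a group of squarefree order $R$ with
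\begin{equation}\label{eq:CJ}
\sum_{p\mid R}(p-2)\leq s-2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Suppose $|T|\geq5$. An element of $B$ with multiplier $1$ is a translation preserving $C$, so it is trivial. Hence $B$ embeds in $(\ZZ/N)^*$. In particular, $B$ is abelian and $|B|=|T|$. Passing to an orbit of a subgroup, we may assume that $|B|$ is $6$, $8$, or an odd number at least $5$. The group $B$ acts on $\mu_N^2$ and on each of its primary components. For $p\mid N$, it permutes the $p$-classes transitively, through affine maps of $\mu_p^2$ with scalar linear part. Thus all $p$-classes have the same size.

By Lemma \ref{lem:classes}(1), $N$ is even. As $B$ acts on $\mu_2^2$ by translations, there are two or four $2$-classes, so $|B|$ is even. If $|B|=8$, then $3\mid N$ by Lemma \ref{lem:classes}(1). The group induced by $B$ on $\mu_3^2$ contains no nontrivial translation, so it has order at most two. There are then two $3$-classes of size four, contrary to Lemma \ref{lem:classes}(2).

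We are left with $B=\langle\sigma,\tau\rangle$, where $\sigma$ has order two and $\tau$ has order three.

\textbf{Step 1: A normal form.}
There are two $2$-classes of size three, so $4\nmid N$. Write $N=2N_+N_-$, where the multiplier of $\sigma$ is $\pm1$ modulo the odd number $N_\pm$. Then $N_+$ and $N_-$ are coprime, and $N_->1$. Let $r$ be the multiplier of $\tau$.

For an odd prime $p\mid N$, Lemma \ref{lem:classes}(2) shows that there are three or six $p$-classes, so $\tau$ acts nontrivially on $\mu_p^2$. If $p\geq5$, this forces $r$ to have order three modulo $p$. If $p=3$, then $\tau$ is a nontrivial translation of $\mu_3^2$ commuting with $\sigma$, so $3\mid N_+$. Consequently $5\nmid N$, every prime factor of $N_-$ is $1$ modulo $3$, and $r^2+r+1\equiv0\pmod{N_-}$.

On $\mu_{N_-}^2$, the element $\sigma$ has a unique fixed point, which $\tau$ also fixes. We translate it to the identity. After a further translation by $\mu_2^2$, the points of $T$ are
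\[
x_i=(\alpha_i\beta_i,\ \alpha_i'\beta_i'),\qquad
\sigma x_i=(\ep\alpha_i/\beta_i,\ \ep'\alpha_i'/\beta_i')\qquad(i\in\ZZ/3),
\]
with $\tau x_i=x_{i+1}$. Here $\alpha_i,\alpha_i'\in\mu_{N_+}$, the signs $\ep,\ep'$ are not both $1$, and $\beta_i=\beta^{r^i}$, $\beta_i'=(\beta')^{r^i}$ for elements $\beta,\beta'$ which together generate $\mu_{N_-}$. Moreover,
\begin{equation}\label{eq:alpha}
\alpha_{i+1}/\alpha_i=(\alpha_1/\alpha_0)^{r^i},
\end{equation}
and likewise for the $\alpha_i'$.

If $\beta\neq1$, the six numbers $\beta_i^{\pm1}$ are distinct. By \eqref{eq:CJ} they are linearly independent over $\QQ$, and hence over $\QQ(\mu_{N_+})$. The same applies to $\beta'$. In fact neither $\beta$ nor $\beta'$ equals $1$. Suppose for instance that $\beta=1$, so that $\ep=-1$ and $\beta'\neq1$. The first coordinates of $x_0,\sigma x_0,x_1,\sigma x_1$ have cross-ratio $\theta$ with $\theta-1=-4\alpha_0\alpha_1/(\alpha_0+\alpha_1)^2$, which is not a unit above $2$. But the differences of their second coordinates are units above $2$, a contradiction.

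\textbf{Step 2: The permutation $\sigma$ is not induced by an automorphism of $C$.}
Such an automorphism would be an involution. The three pairs $\{z,\tilde z\}=\{\alpha_i\beta_i,\ep\alpha_i/\beta_i\}$ would then satisfy a common linear relation among $1$, $z+\tilde z$ and $z\tilde z$. Expanding the determinant gives
\[
\sum_i(\beta_i+\ep\beta_i^{-1})\left(\frac{\alpha_{i+1}}{\alpha_{i+2}}-\frac{\alpha_{i+2}}{\alpha_{i+1}}\right)=0.
\]
By linear independence all the $\alpha_i$ are equal. So are all the $\alpha_i'$, and thus $N_+=1$. The involution is therefore $(z,w)\mapsto(\ep/z,\ep'/w)$, and its two fixed points on $C$ lie in $\mu_4^2$. Adding them to $T$ gives eight points of level prime to $3$, contrary to Lemma \ref{lem:classes}(1).

It follows that $\alpha_1\neq\alpha_2$, since otherwise $z\mapsto\ep\alpha_1^2/z$ would induce $\sigma$ by \eqref{eq:alpha}. Similarly $\alpha_1'\neq\alpha_2'$.

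\textbf{Step 3: Comparing cross-ratios.}
Put $j=r-r^2$, so that $j^2\equiv-3\pmod{N_-}$. Set
\[
u=\alpha_1/\alpha_2+\alpha_2/\alpha_1,\qquad s=\beta+\beta^{-1},\qquad t=\beta^j+\beta^{-j},
\]
and define $u',s',t'$ in the same way. We claim that
\begin{equation}\label{eq:claim}
u=u',\qquad\ep=\ep',\qquad\beta'=\beta^{\pm1}.
\end{equation}
For distinct $z_1,\ldots,z_4$, the numbers $z_1z_2+z_3z_4$, $z_1z_3+z_2z_4$, $z_1z_4+z_2z_3$ are distinct, and the cross-ratio is a ratio of their differences. For the first coordinates of $x_1,\sigma x_1,x_2,\sigma x_2$, this triple is proportional to $(u,\ep s,t)$. Hence some map $y\mapsto Uy+V$ with $U\neq0$ takes $(u,\ep s,t)$ to $(u',\ep's',t')$. The last two entries show that $U,V\in\QQ(\mu_{N_-})$.

Suppose that one of $u,u'$ is irrational, say $u$. Since $\QQ(\mu_{N_+})$ and $\QQ(\mu_{N_-})$ are linearly disjoint, $u'=Uu+V$ forces $U,V\in\QQ$. The automorphism squaring $\mu_{N_+}$ now gives
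\[
(Uu+V)^2-2=U(u^2-2)+V.
\]
As $N_+$ is prime to $10$, the number $u$ has degree at least three over $\QQ$. So $U=1$ and $V=0$. Thus $u=u'$ and $\ep s=\ep's'$, which gives \eqref{eq:claim} because $N_-$ is odd.

Otherwise $u=u'=-1$, and $(\ep s+1)(t'+1)=(\ep's'+1)(t+1)$. That is,
\[
\ep st'+\ep s+t'-\ep's't-\ep's'-t=0.
\]
The left side is a sum of $16$ terms $\pm\xi$ with $\xi\in\mu_{N_-}$. Let $S$ be the same expression in the group ring $\ZZ[\mu_{N_-}]$. Split the sum into minimal vanishing subsums. By \eqref{eq:CJ}, each is a cancelling pair or, up to sign, the sum over a coset of $\mu_7$ or $\mu_{13}$. Counting terms shows that either no coset occurs, or exactly two cosets of $\mu_7$ do. The sum of the coefficients of $S$ is therefore $0$ or $\pm14$. It also equals $6(\ep-\ep')$. So $\ep=\ep'=-1$, and $S$ is zero or a difference of two cosets of $\mu_7$. But $S$ is invariant under inversion, and the only invariant coset is $\mu_7$ itself. Hence $S=0$.

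Write $\beta=\xi^b$ and $\beta'=\xi^{b'}$ for a generator $\xi$ of $\mu_{N_-}$. Then $S=0$ is the equality of multisets in $\ZZ/N_-$
\[
\{\pm b,\ \pm jb,\ \pm b\pm jb'\}=\{\pm b',\ \pm jb',\ \pm b'\pm jb\}.
\]
Summing squares gives $12(b')^2=12b^2$. Since $b$ and $b'$ generate $\ZZ/N_-$, both are units, and we may take $b=1$ and $(b')^2=1$. If $N_-$ is a power of $7$, then $b'=\pm1$. If not, $N_-$ has a prime factor $p\geq13$, modulo which $b'\equiv\pm1$ and $j\not\equiv0,\pm1,\pm2$. The element $1$ on the left can then only equal $\pm b'$ on the right. This proves \eqref{eq:claim}.

\textbf{Step 4: Conclusion.}
Replacing $w$ by $1/w$ if necessary, we have $\beta'=\beta$. By \eqref{eq:alpha} and $u=u'$, there is a constant $c$ such that either $\alpha_i'=c\alpha_i$ for all $i$, or $\alpha_i'=c/\alpha_i$ for all $i$. In the first case $\gamma(z)=cz$, which is excluded. In the second, $z\mapsto\ep c/\gamma(z)$ induces $\sigma$, contrary to Step 2.
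\end{proof}

\subsection{Permutations of branches}
Kov\'acs and Praeger \cite{KP} proved that a permutation group $\Gamma$ of degree $s$ satisfies $|\Gamma^\ab|\leq3^{s/3}$, and that $|\Gamma^\ab|\leq2^{s/2}$ if $\Gamma$ is a $2$-group. We also recall that if a finite group surjects onto an abelian group, then so does a nilpotent subgroup. Indeed, for a minimal subgroup that surjects, the kernel lies in the Frattini subgroup.

\begin{lemma}\label{lem:group}
Let $\Gamma$ be a group of permutations of a finite set, preserving a partition into blocks of sizes $r_i\geq2$. Then $|\Gamma^\ab|\leq2^{\sum(r_i-1)}$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is nilpotent. Since $|\Gamma^\ab|\leq|K^\ab|\,|(\Gamma/K)^\ab|$ for a normal subgroup $K$, induction reduces us to the case where $\Gamma$ is transitive on $s$ blocks of size $r$. If $r\geq3$, then $3^{rs/3}\leq2^{(r-1)s}$. If $r=2$ and $\Gamma$ is a $2$-group, the bound is that of \cite{KP}.

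Otherwise $r=2$ and $\Gamma$ has a central element $\tau$ of odd prime order. If $\tau$ fixed one block, it would fix them all and be trivial. The kernel $K\subset(\ZZ/2)^s$ of the action on blocks commutes with $\tau$, so $|K|\leq2^{s/3}$. Hence $|\Gamma^\ab|\leq2^{s/3}3^{s/3}<2^s$.
\end{proof}

\subsection{Deciding Khovanskii-finiteness}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) gives $\varphi(m)\leq c_g\ell$, so it implies part (2) by Proposition \ref{prop:period}.

Let $Q$ have period $m$, and let $\chi:G\to(\ZZ/m)^*$ give the action on $\mu_m$. Let $\cB$ be the set of branches of all points with $r_P\geq2$. Denote by $\Gamma$ and $G_0$ the image and kernel of the action of $G$ on $\cB$, and put $e=|\chi(G_0)|$. By \eqref{eq:equivariant}, the stabilizer of $Q$ in $G_0$ lies in $\ker\chi$, so $e\leq|G_0Q|$. By Lemma \ref{lem:group},
\begin{equation}\label{eq:count}
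[F(\mu_m):F]=|\chi(G)|\leq e\,|\Gamma^\ab|\leq e\cdot2^g.
\end{equation}
We are done if $e\leq3$. By Lemma \ref{lem:two}, we may thus assume that $X$ has $g$ nodes, with branches $p_i,q_i$.

Let $z_i$ be the function with divisor $p_i-q_i$ and $z_i(Q)=1$. Since $z_i^d=\zeta_{p_i,q_i}/\zeta_{p_i,q_i}(Q)$, its values at \kf{} points are roots of unity. For $i\neq j$, the map $(z_i,z_j)$ identifies $\PP^1$ with a M\"obius curve. Let $G_1\subset G$ be the subgroup fixing every node, and let $\rho_i:G_1\to\{\pm1\}$ record the action on $\{p_i,q_i\}$. Comparing divisors, we find that for $\sigma\in G_1$ and every \kf{} point $Q'$,
\begin{equation}\label{eq:affine}
z_i(\sigma Q')=z_i(\sigma Q)\cdot\sigma(z_i(Q'))^{\rho_i(\sigma)}.
\end{equation}
So $G_0$ acts on $G_0Q$ by affine permutations, and Proposition \ref{prop:four} gives $e\leq|G_0Q|\leq4$. This settles the case $g=2$.

It remains to treat $g\geq3$ and $e=|G_0Q|=4$. The stabilizer of $Q$ in $G_0$ is then exactly $G_0\cap\ker\chi$. We will show that all the $\rho_i$ coincide. This gives $[G_1:G_0]\leq2$, so that $|\Gamma^\ab|\leq2\cdot3^{g/3}$. Then \eqref{eq:count} yields $|\chi(G)|\leq8\cdot3^{g/3}\leq3\cdot2^g$, as required.

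\textbf{Every $\sigma\in G_1$ preserves $G_0Q$.}
Suppose not. The group $G_2=G_0\cup\sigma G_0$ then has an orbit $T=G_2Q$ of size eight. Fix $i\neq j$, and let $N$ be the level of $(z_i,z_j)(T)$. By Lemma \ref{lem:classes}(1), $3\mid N$. Consider the maps $y_i=z_i^{N/3}$ and $y_j=z_j^{N/3}$ from $T$ to $\mu_3$. By \eqref{eq:affine}, $G_2$ acts on the values of $y_i$ by affine maps with multiplier $\psi\rho_i$, where $\psi:G\to\{\pm1\}$ gives the action on $\mu_3$. The same holds for $y_j$.

By transitivity, the number of values of each map divides eight, so it is at most two. The $3$-classes have equal size, so by Lemma \ref{lem:classes}(2) there are at least four of them. Hence each map takes two values and all four combinations occur. Some element of $G_2$ therefore exchanges the two values of $y_i$ and fixes those of $y_j$. Its multipliers are $-1$ and $1$ respectively, so $\rho_i\neq\rho_j$ on $G_2$. We conclude that $\rho_i(\sigma)\neq\rho_j(\sigma)$ for all $i\neq j$. This is impossible for three or more signs.

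\textbf{The characters $\rho_i$ coincide.}
Suppose $\rho_i(\sigma)\neq\rho_j(\sigma)$, and let $T=G_0Q$. After multiplying $\sigma$ by an element of $G_0$, we may assume that $\sigma Q=Q$. The commutator of $\sigma$ with any element of $G_0$ lies in $G_0\cap\ker\chi$, so it fixes $Q$. It follows that $\sigma$ fixes $T$ pointwise.

Let $\mu_{N_i}$ and $\mu_{N_j}$ be the groups generated by $z_i(T)$ and $z_j(T)$. By \eqref{eq:affine}, $\sigma$ acts trivially on one and by inversion on the other. Thus $\gcd(N_i,N_j)\leq2$, and a cross-ratio $\theta$ of $T$ lies in $\QQ(\mu_{N_i})\cap\QQ(\mu_{N_j})=\QQ$. By symmetry we may assume that $4\nmid N_i$.

The rational numbers $\theta$ and $\theta-1$ are not both units at $2$, so two elements of $z_i(T)$ have ratio $-1$. As $G_0$ acts transitively by affine permutations, $z_i(T)=\{\pm1,\pm\xi\}$ for some $\xi$. For a suitable ordering, $\theta=(y-2)/(y+2)$ with $y=\xi+\xi^{-1}$. So $y$ is rational, and $y=\pm1$ because $4\nmid N_i$. Then $3\mid N_i$ and $\theta\in\{-3,-1/3\}$. Since $\theta$ is not a unit at $3$, also $3\mid N_j$. This contradiction completes the proof.
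\end{proof}

\begin{rem}\label{rem:fourteen}
H.~Fu showed by a computer classification that a M\"obius curve has at most $14$ points in $\mu_\infty^2$ \cite[Theorem 3]{fu}. By Lemma \ref{lem:two} and the use of $(z_1,z_2)$ as above, every rational curve with $g\geq2$ therefore has at most $14$ \kf{} points. We use this only in \S\ref{sec:large}, where any absolute bound, such as that of \cite{BS}, would do.
\end{rem}

\section{Rational Curves with Maximal Period}\label{sec:sharp}

Let $M(g,\ell)$ be the largest period occurring on a rational curve of arithmetic genus $g$ defined over a number field of degree at most $\ell$. We have shown that $M(g,\ell)\leq\Phi(c_g\ell)$.

\begin{theorem}\label{thm:sharp}
Suppose that $g=2$ and $\ell\geq1$, or that $g\geq3$ and $\ell$ is sufficiently large in terms of $g$. Then there is a rational curve with $g$ nodes and $d-n=g$, defined over a number field $F$ of degree at most $\ell$, which has a point $Q$ with
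\[
k(Q)=M(g,\ell)=\Phi(c_g\ell).
\]
If $\ell$ is sufficiently large in terms of $g\geq2$, or if $(g,\ell)=(2,1)$, then $L$ itself may be taken to be defined over $F$.
\end{theorem}

All our examples are obtained by gluing.

\begin{construction}\label{const:glue}
Let $Y$ be a smooth projective genus zero curve over a number field $F$. Fix $d\geq2g+1$, with $d$ even unless $Y=\PP^1_F$. Let $U_1,\ldots,U_g\in\overline F(Y)$ have divisors $d(p_i-q_i)$ for $2g$ distinct points $p_i,q_i$, and assume that $G$ permutes the functions $U_i^{\pm1}$. Identify $Y_{\overline F}$ with $\PP^1$, and choose coordinate vectors $\hat p_i,\hat q_i$ such that $U_i(Q)=(\lm_Q(\hat p_i)/\lm_Q(\hat q_i))^d$. Set
\[
L=\{f\in\KK[x,y]_d : f(\hat p_i)=f(\hat q_i)\text{ for all }i\}.
\]
This is the space of sections of a degree $d$ line bundle on the nodal curve obtained by gluing each $p_i$ to $q_i$. As $d\geq2g+1$, it embeds this curve as $X\subset\PP^{d-g}$, and $\zeta_{p_i,q_i}=U_i$.

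By our assumption on $d$, the degree $d$ line bundle on $Y$ is defined over $F$. The hyperplane $f(\hat p_i)=f(\hat q_i)$ in its space of sections is spanned by the $d$ forms $\lm_Q^d$ with $U_i(Q)=1$. So $G$ permutes these hyperplanes, and $X$ is defined over $F$. If $Y=\PP^1_F$, then so is $L$.

By Proposition \ref{prop:period}, if the $U_i(Q)$ generate $\mu_m$, then $Q$ is \kf{} of period $m$. If moreover $m\geq g$, then $k(Q)=m$.
\end{construction}

\begin{example}[Period $60$ over $\QQ$]\label{ex:sixty}
Let $t$ be a coordinate on $\PP^1_\QQ$, let $\phi=(1+\sqrt5)/2$ and $i=\sqrt{-1}$, and put
\[
z=\frac{2+i}{\sqrt5}\cdot\frac{t+i}{t-i},\qquad w=\frac{1-\phi z}{z-\phi}.
\]
Changing the sign of $i$ sends $(z,w)$ to $(1/z,1/w)$, and changing that of $\sqrt5$ sends it to $(-z,-1/w)$. So $U_1=iz^8$ and $U_2=w^8$ define a curve of degree $8$ in $\PP^6$ with $L$ defined over $\QQ$.

Let $\xi=e^{2\pi i/30}$. There is a point with $(z,w)=(\xi^a,\xi^b)$ exactly when $\sin\frac{(a+b)\pi}{30}=\phi\sin\frac{(b-a)\pi}{30}$. This holds for
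\[
(a,b)=(0,0),\ (15,15),\ \pm(1,4),\ \pm(2,7),\ \pm(3,9),\ \pm(6,12),\ \pm(8,13),\ \pm(11,14),
\]
which is one of the two extremal configurations of \cite[Theorem 3]{fu}. The curve thus has the maximal number of \kf{} points. At the point $Q$ given by $(1,4)$, the values $i\xi^8$ and $\xi^2$ generate $\mu_{60}$. Hence $k(Q)=60=\Phi(16)$.
\end{example}

\begin{lemma}\label{lem:phi}
\leavevmode
\begin{enumerate}
\item Any given prime $p$ divides $\Phi(N)$ for all sufficiently large $N$.
\item For every $\ell\geq1$, the number $m=\Phi(16\ell)$ is a product of pairwise coprime integers $m_i\geq3$, with $m_1$ and $m_2$ odd, in one of two ways:
\begin{enumerate}
\item[(a)] $m=m_1m_2m_3m_4$;
\item[(b)] $m=m_1m_2m_3$, where $m_2$ is a power of a prime congruent to $1$ modulo $4$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $p\nmid m=\Phi(N)$. Let $q^a$ be the largest prime power dividing $m$. Put $r=q$ if $a=1$ and $r=q^{a-1}$ otherwise, so that $\varphi(m)\geq(r-1)\varphi(m/r)$. If $N$ is large, then $r\geq p^2$. The least multiple $r'$ of $p$ exceeding $r$ then satisfies $r'(1-1/p)\leq r-1$. Hence $\varphi(r'm/r)\leq\varphi(m)$, contradicting the maximality of $m$.

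(2) Since $\varphi(60\ell)\leq16\ell$, we have $m\geq60\ell$ and $m/\varphi(m)\geq15/4$. If $m$ has at most two odd prime factors, then $m/\varphi(m)\leq15/4$. So $m=60\ell$ and (b) holds. If $m$ has at least four odd prime factors, or has three and is divisible by $4$, then (a) holds. If it has three and one of them is $1$ modulo $4$, then (b) holds.

In the remaining case, $m/\varphi(m)\geq15/4$ forces the prime factors of $m$ to be $2,3,7,11$. Thus $m=462r$ with $r$ odd and $120r\leq16\ell$. If $r=1$, then $\ell\geq8$, and $\varphi(510)=128$ contradicts maximality. If $r\geq3$, then $\ell\geq23$, so $m\leq61.6\ell<210\lfloor\ell/3\rfloor$. This contradicts maximality as well, since $\varphi(210)=48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $m=\Phi(c_g\ell)$. In each case we factor $m$ into pairwise coprime integers $m_i$. We let $\xi_i$ generate $\mu_{m_i}$, and let $s_i\in(\ZZ/m)^*=\operatorname{Gal}(\QQ(\mu_m)/\QQ)$ invert $\xi_i$ and fix the other $\xi_j$. We choose a subgroup $H\subset(\ZZ/m)^*$ of order $c_g$ and let $F$ be its fixed field, which has degree $\varphi(m)/c_g\leq\ell$. It then suffices to obtain a point of period $m$ from Construction \ref{const:glue}.

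\textbf{Genus at least three:}
By Lemma \ref{lem:phi}(1), for large $\ell$ we can write $m=m_1\cdots m_g$ so that each $m_i$ has a prime factor congruent to $1$ modulo $3$. Choose $\tau\in(\ZZ/m)^*$ of order three which is nontrivial modulo every $m_i$, and let $H=\langle\tau,s_1,\ldots,s_g\rangle$. Let $Q$ generate the cubic extension of $F$ fixed by all the $s_i$, and view it as a point of $\PP^1_F$.

Let $u_i$ be the function of degree one with $u_i(\tau^aQ)=\tau^a\xi_i$ for $a=0,1,2$. By uniqueness, $s_i$ sends $u_i$ to $1/u_i$, while $\tau$ and the other $s_j$ fix it. In particular, the zero and pole of $u_i$ are moved by $s_i$ and by no other $s_j$, so all $2g$ zeros and poles are distinct. Take $U_i=u_i^d$ with $d\geq2g+1$ prime to $m$. Then $Q$ has period $m$.

\textbf{Genus two:}
Factor $m$ as in Lemma \ref{lem:phi}(2). In case (a), put
\[
B=\langle s_1,s_2\rangle,\qquad\kappa=s_2s_4,\qquad\omega=\xi_3\xi_4.
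\]
In case (b), choose $j\equiv1\pmod{m_1m_3}$ with $j^2=s_2$, and put
\[
B=\langle s_1j\rangle,\qquad\kappa=s_2s_3,\qquad\omega=\xi_3.
\]
In both cases $B$ has order four and contains $s_2$, but none of $-1,\kappa,-\kappa$. So $H=B\times\langle-1,\kappa\rangle$ has order $16$. With $\eta=\xi_1\xi_2$, consider the four points
\[
x_h=(\omega\eta^h,\ \omega^\kappa\eta^{s_2h})\qquad(h\in B).
\]
The permutation $h\mapsto s_2h$ is a double transposition, so it preserves cross-ratios. Hence the $x_h$ lie on the graph $C$ of a M\"obius transformation $\gamma$. Viewed over $\mathbb{C}$, the map $\gamma$ preserves the unit circle, so it commutes with reflection in this circle. If $\gamma(0)$ or $\gamma(\infty)$ were in $\{0,\infty\}$, we would thus have $\gamma(z)=cz^{\pm1}$. But at $x_h$ the functions $zw$ and $z/w$ are constant multiples of $\xi_1^{2h}$ and $\xi_2^{2h}$, which both vary with $h$. So $C$ is a M\"obius curve.

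Define $\rho:H\to\operatorname{Aut}(\PP^1\times\PP^1)$ by letting $B$ act trivially, $-1$ invert both coordinates, and $\kappa$ exchange them. The twisted Galois action $x\mapsto\rho(h)(h(x))$ permutes the four points, so it preserves $C$. It therefore descends $C$ to a curve $Y$ over $F$. On $Y$, the functions
\[
U_1=\omega^{-7}z^8,\qquad U_2=\omega^{-7\kappa}w^8
\]
are fixed by $B$, inverted by $-1$, and exchanged by $\kappa$. At $Q=x_1$ they take the values $\omega\eta^8$ and $(\omega\eta^8)^\kappa$, which have order $m$.

\textbf{The field of definition of $L$:}
For $g\geq3$ we used $Y=\PP^1_F$, and $(g,\ell)=(2,1)$ is Example \ref{ex:sixty}. Let $g=2$ and let $\ell$ be large. By Lemma \ref{lem:phi}(1), we may use case (a) with each $m_i$ divisible by two distinct odd primes. Then every $\xi_i-\xi_i^{-1}$ is a unit, so $\QQ(\mu_m)/F$ is unramified at all finite places. The differences of the $\eta^h$ are units as well, so $\gamma$ is an automorphism of $\PP^1$ over $\ZZ[\mu_m]$. Its graph descends to a smooth proper model of $Y$ over the ring of integers of $F$. By Hensel's lemma, $Y$ has points at all finite places. It has points at the infinite places because $Q$ is fixed by complex conjugation, which is $-1\in H$. By the Hasse--Minkowski theorem, $Y\cong\PP^1_F$.
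\end{proof}

\begin{rem}\label{rem:regularity}
The term $2(d-n-1)$ in Theorem \ref{thm:main} cannot be dropped. For $d\geq6$, apply Construction \ref{const:glue} over $\QQ$ with $U_a=((t-a)/(t+a))^d$ for $a=1,2$. The point $Q=\infty$ has period one. Let $\omega_X$ be the dualizing sheaf, and let $h$ be a general section of $\omega_X^{-1}(1)$. It has $d-2$ distinct smooth zeros, all different from $Q$. For general $f_0,f_1\in L$, put
\[
L'=h\cdot H^0(\omega_X)+\langle f_0,f_1\rangle.
\]
The pencil $h\cdot H^0(\omega_X)$ vanishes on finitely many subschemes of length two, and has rank one on a one-dimensional family of them. A dimension count thus shows that $L'$ embeds $X$ in $\PP^3$.

The values of $f_0,f_1$ at $d-3$ of the zeros of $h$ may be prescribed freely. On these points, $(L')^k$ restricts to the span of the $f_0^af_1^{k-a}$. For $k\leq d-5$ this is a proper subspace. Rescaling the values point by point shows that in general it does not contain the restriction of $\lm_Q^{dk}$. All choices can be made over $\QQ$, and the resulting space curve has $k(Q)\geq d-4=d-n-1$.
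\end{rem}

\section{Rational Curves of Large Arithmetic Genus}\label{sec:large}

By Proposition \ref{prop:period}, Theorem \ref{thm:main}(2) holds with $M(g,\ell)$ in place of $\Phi(c_g\ell)$. When $g$ is large compared to $\ell$, this is a much smaller number.

\begin{theorem}\label{thm:large}
For fixed $\ell\geq1$, we have $\log M(g,\ell)\sim\sqrt{2g\log g}$ as $g\to\infty$.
\end{theorem}
\begin{proof}
Let $x$ be the largest integer such that the odd primes $p\leq x$ satisfy $\sum(p-1)\leq2g$. For each such $p$ and each pair $\{\xi,\xi^{-1}\}$ of primitive $p$-th roots of unity, take the function $\xi\,((t-\xi)/(t-\xi^{-1}))^d$. Add functions $((t-a)/(t+a))^d$ with $a=1,2,\ldots$ until there are $g$ in total. Construction \ref{const:glue} gives a curve over $\QQ$ on which $\infty$ has period $\prod p$. By the prime number theorem, $\sum\log p\sim x\sim\sqrt{2g\log g}$. This proves the lower bound.

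For the upper bound, let $Q$ have period $m$, and let $\chi$ and $\cB$ be as in \S\ref{sec:proof}. Note that $|\cB|\leq2g$. Implied constants will depend only on $\ell$. By Remark \ref{rem:fourteen}, the stabilizer $G_Q$ has index at most $14$ in $G$, so $H=\chi(G_Q)$ has index at most $14\ell$ in $(\ZZ/m)^*$. By \eqref{eq:equivariant}, $\chi|_{G_Q}$ factors through the action on $\cB$. We may therefore choose a nilpotent group $\Gamma$ of permutations of $\cB$, induced by elements of $G_Q$, with $\chi(\Gamma)=H$. For $a\mid m$, let $H_a$ be the image of $H$ modulo $a$.

Let $p^e$ exactly divide $m$. Fix a branch $q$ of a singular point $P$, and write the $p$-primary part of $\zeta_{b,q}(Q)$ additively as $v(b)\in\ZZ/p^e$, with $v(q)=0$. For a suitable $P$, the function $v$ on the branches of $P$ is not constant modulo $p$. By \eqref{eq:equivariant}, the stabilizer $\Gamma_P$ acts on its values by affine maps with multiplier $\chi$.

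\textbf{Higher prime powers:}
Let $\sigma\in\Gamma$, let $s$ be the length of the $\sigma$-orbit of $P$, and let $f(v)=av+c$ be the map induced by $\sigma^s$. Then
\[
f^j(v)-v=(1+a+\cdots+a^{j-1})(f(v)-v).
\]
Choose a branch $b$ for which $f(v(b))-v(b)$ has the least $p$-adic valuation. If $f^j$ fixes $v(b)$, then it fixes all values of $v$, and so $a^j=1$. The order of $\chi(\sigma)$ modulo $p^e$ is thus at most the length of the $\sigma$-orbit of $b$, which is at most $2g$. As $(\ZZ/p^e)^*$ has a cyclic subgroup of index at most two, we obtain $p^e=O(g)$. Hence only $O(\sqrt g/\log g)$ primes have $e\geq2$, and they contribute $O(\sqrt g)$ to $\log m$.

\textbf{Distinct primes:}
Modulo $p$, the group $\Gamma_P$ acts through a nilpotent group of affine maps of $\ZZ/p$. Such a group either consists of translations or fixes a point. Since $v$ is not constant modulo $p$, in either case there is a branch on whose stabilizer $\chi$ is trivial modulo $p$. Assign $p$ to the $\Gamma$-orbit $O$ of this branch. If $a_O$ is the product of the primes assigned to $O$, then $|H_{a_O}|\leq|O|$.

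The $a_O$ are pairwise coprime, so the product of the integers $\varphi(a_O)/|H_{a_O}|$ is at most $14\ell$. Only $O(1)$ of these integers exceed $1$. The corresponding orbits have $\varphi(a_O)=O(g)$, so they contribute $O(\log g)$ to $\sum_{p\mid m}\log p$. The odd primes assigned to the other orbits satisfy
\[
\sum(p-1)\leq\sum_O\varphi(a_O)\leq|\cB|\leq2g.
\]
Their product is therefore the order of a permutation of $2g+O(\sqrt g)$ letters. By Landau's theorem \cite{landau}, the logarithm of the largest order of a permutation of $N$ letters is asymptotic to $\sqrt{N\log N}$. We conclude that $\log m\leq(1+o(1))\sqrt{2g\log g}$.
\end{proof}

\end{document}
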